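# The frontier of branching Brownian motion without barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Bramson's logarithmic correction for the maximum of branching Brownian motion, with error $O(1)$, and of the Hu–Shi theorem on its almost sure fluctuations. We follow a single function of time: an exponential moment of the smaller of two independent copies of the maximum. This function locates the front, it is monotone, and its Laplace transform has a square-root singularity. No barrier, ballot estimate, Bessel process, change of measure or two-particle computation is needed.

## 1. Introduction

A branching Brownian motion starts with one particle at $0$. Particles move as independent standard Brownian motions and split in two at rate $1$. Let $M_t$ be the largest position at time $t$, and let $m(t)=\sup\{x:\mathbb P(M_t\le x)\le \frac12\}$ be its median. We prove both main theorems of Roberts [18].

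**Theorem 1.** We have $\sup_{t\ge1}\mathbb E\big|M_t-\sqrt2\,t+\frac{3}{2\sqrt2}\log t\big|<\infty$. In particular,
$$m(t)=\sqrt2\,t-\frac{3}{2\sqrt2}\log t+O(1).$$

**Theorem 2.** Almost surely,
$$\liminf_{t\to\infty}\frac{M_t-\sqrt2\,t}{\log t}=-\frac{3}{2\sqrt2},\qquad \limsup_{t\to\infty}\frac{M_t-\sqrt2\,t}{\log t}=-\frac{1}{2\sqrt2}.$$

### Previous proofs

The asymptotics of $m(t)$ are due to Bramson [5], who later refined $O(1)$ to a constant plus $o(1)$ [6]. Theorem 2 is due to Hu and Shi [12] for branching random walks, and to Roberts [18] in the form above. The simplest proofs I know are of two kinds.

* **Counting particles below a barrier.** Roberts [18] uses a straight barrier and a many-to-two computation for the lower bound on $m(t)$, and a curved barrier for the upper bound. The limsup needs a further second moment, taken at two different times. For branching random walks, Aïdékon and Shi [1] give a short proof with error $o(\log t)$, and Mallein [15] reaches $O(1)$ with a curved barrier and a spine decomposition.
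* **Comparison with a linear Dirichlet problem.** Hamel, Nolen, Roquejoffre and Ryzhik [11] compare the Fisher–KPP equation with linearised equations that have a moving absorbing boundary. This was refined to $o(1)$ in [17]. These papers do not treat Theorem 2.

In a different direction, Berestycki, Brunet and Derrida [2, 3], building on [8], found an exact relation between the initial condition and the trajectory of the front; see also [7]. They use it to compute expansions of the front position by singularity analysis. Identity (7) below is their relation for step initial data. To my knowledge it has not previously been turned into a complete proof of Theorem 1.

### What is new

The theorems are known; the contribution is the proof. It has three new steps.

1. The exponential moments of $M_t$ are log-convex in time. This gives tightness, and shows that the front is located by one monotone function $K(t)$ (Section 3).
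2. The relation of [3], Hölder's inequality and dominated convergence show that $K$ is a probability density with Laplace transform $1-\kappa\sqrt\lambda+o(\sqrt\lambda)$, where $\kappa>0$. A monotone density with this property has order $t^{-3/2}$, which is Theorem 1 (Section 4).
3. The lower bound on the limsup is the hard part of Theorem 2. It follows from a stochastic comparison between the maximum at a fixed time and the all-time maximum (Section 5).

The proofs use only the branching property, the mean number of particles in a set, the Fisher–KPP equation and textbook probability. The one classical lemma we need is reproved in full. Section 6 shows that the same computation also gives Bramson's $o(1)$ refinement, which is beyond the method of [18]. The argument uses continuity of paths, and I do not claim it for general branching random walks.

## 2. Set-up

We change coordinates: a particle at $z$ at time $t$ is now placed at $\sqrt2 z-2t$. Particles then move like $S_t=\sqrt2B_t-2t$, where $B$ is a standard Brownian motion. Write $x_u(t)$ for their new positions, and put
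$$X_t=\max_u x_u(t)=\sqrt2M_t-2t,\qquad Y_t=\min(X_t,X_t'),$$
where $X'$ is an independent copy of $X$. Theorem 1 says that $X_t+\frac32\log t$ is bounded in $L^1$. Theorem 2 says that $X_t/\log t$ has liminf $-\frac32$ and limsup $-\frac12$.

The mean number of particles in $dy$ at time $t$ is $e^t\,\mathbb P(S_t\in dy)=(4\pi t)^{-1/2}e^{-y-y^2/4t}\,dy$. Hence
$$\mathbb E\sum_u e^{\theta x_u(t)}=e^{(1-\theta)^2t}\qquad(\theta\in\mathbb R).\tag{1}$$
The function $v(t,x)=\mathbb P(X_t>x)$ is smooth for $t>0$ and continuous except at $(0,0)$. It solves the Fisher–KPP equation [16], which in these coordinates reads
$$v_t=v_{xx}+2v_x+v-v^2,\qquad v(0,x)=\mathbf 1_{\{x<0\}}.\tag{2}$$

We mostly use the weak form of (2). If $f\in C^2$ and $f,f',f''$ grow at most exponentially, then
$$\frac{d}{dt}\mathbb E f(X_t)=\mathbb E(f''-2f'+f)(X_t)-\mathbb Ef(Y_t).\tag{3}$$
To check this directly, condition on the first branching. With $S$ independent of $X,X'$,
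$$\mathbb Ef(X_t)=e^{-t}\,\mathbb Ef(S_t)+\int_0^te^{-(t-r)}\,\mathbb Ef\big(S_{t-r}+\max(X_r,X_r')\big)\,dr .$$
The derivative is $\mathbb E(f''-2f'-f)(X_t)+\mathbb Ef(\max(X_t,X'_t))$, with integrability supplied by (1). Now use $f(\max(X_t,X_t'))=f(X_t)+f(X_t')-f(Y_t)$.

For $\theta>0$ define
$$Z_\theta(t)=\mathbb Ee^{\theta X_t}=\theta\!\int_{\mathbb R} e^{\theta x}v\,dx,\qquad J_\theta(t)=\mathbb Ee^{\theta Y_t}=\theta\!\int_{\mathbb R} e^{\theta x}v^2\,dx,\qquad K=J_1 .$$
Taking $f(x)=e^{\theta x}$ in (3) gives
$$Z_\theta'=(1-\theta)^2Z_\theta-J_\theta,\qquad Z_\theta(0)=1.\tag{4}$$
By (1), Jensen's inequality, and the bounds $Y_t\le X_t$ and $2Y_t\le X_t+X'_t$,
$$J_\theta\le Z_\theta\le1\quad\text{and}\quad J_{2\theta}\le Z_\theta^2\qquad(0<\theta\le1).\tag{5}$$

## 3. The function $K$ is monotone and locates the front

The first lemma is the single-crossing property of Kolmogorov, Petrovskii and Piskunov [14]. Our proof is a variant of McKean's [16], with two paths stopped when they meet, as in [13].

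**Lemma 3.** Fix $h>0$ and $a\in\mathbb R$. Put $\tilde v(t,x)=v(t+h,x+a)$ and $D=\tilde v-v$. There are no $t\ge0$ and $x\le y$ with $D(t,x)>0>D(t,y)$.

*Proof.* This holds at $t=0$, because $D(0,\cdot)\le0$ on $(-\infty,0)$ and $D(0,\cdot)\ge0$ on $[0,\infty)$.

Let $t>0$ and $x\le y$. By (2), $D_t=D_{xx}+2D_x+cD$, where $c=1-v-\tilde v$ is bounded. By Itô's formula,
$$N_s=D(t-s,x-S_s)\exp\Big(\int_0^sc(t-r,x-S_r)\,dr\Big),\qquad 0\le s\le t,$$
is a bounded continuous martingale. Define $\hat N$ in the same way from $y$ and an independent copy $\hat S$. The positive part $N^+$ and the negative part $\hat N^-$ are independent nonnegative submartingales, so their product is a submartingale.

Stop this product when $x-S$ and $y-\hat S$ meet, or at time $t$ if they have not met. In the first case it vanishes because $D^+D^-=0$. In the second case the paths are still in order, so it vanishes by the case $t=0$. Optional stopping gives $D(t,x)^+D(t,y)^-=0$. ∎

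**Lemma 4.** The function $K$ is nonincreasing, and
$$(1-\theta)^2Z_\theta\le J_\theta\le K^\theta\qquad(0<\theta<1).\tag{6}$$

*Proof.* Fix $\theta\in(0,1]$, $t\ge0$ and $h>0$. In Lemma 3 choose $a$ so that $e^{-\theta a}Z_\theta(t+h)=Z_\theta(t)$. This says that $\int e^{\theta x}D(t,x)\,dx=0$.

At time $t$ the set $\{D<0\}$ lies to the left of $\{D>0\}$, and $v+\tilde v$ is nonincreasing in $x$. So there is a constant $k$ with $D\cdot(v+\tilde v-k)\le0$ for all $x$. Therefore
$$e^{-\theta a}J_\theta(t+h)-J_\theta(t)=\theta\int e^{\theta x}(\tilde v^2-v^2)\,dx=\theta\int e^{\theta x}D\cdot(v+\tilde v-k)\,dx\le0 .$$
Dividing by $Z_\theta(t)$ shows that $J_\theta/Z_\theta$ is nonincreasing in time.

By (4), $\log Z_\theta$ is therefore convex on $[0,\infty)$. It is bounded above by (5), so it is nonincreasing. By (4), the statement $Z_\theta'\le0$ is the first inequality in (6). The second is Jensen's inequality. Finally, $K=(J_1/Z_1)Z_1$ is a product of positive nonincreasing functions. ∎

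**Lemma 5.** We have $\sup_{t\ge 0}\mathbb E|X_t-\log K(t)|<\infty$.

*Proof.* We omit $t$. By (5) and (6), for $0<\theta<1$,
$$\mathbb E|e^{\theta X}-e^{\theta X'}|=2(Z_\theta-J_\theta)\le4\theta .$$
Divide by $\theta$ and let $\theta\downarrow0$. Fatou's lemma gives $\mathbb E|X-X'|\le4$, a bound in the spirit of Dekking and Host [9]. Thus $\mathbb E|X-\mathbb EX|\le4$, and it remains to compare $\mathbb EX$ with $\log K$.

By Jensen's inequality, $\log K\ge\mathbb EY\ge\mathbb EX-2$. Conversely, (5) and (6) give $K\le Z_{1/2}^2\le16J_{1/2}^2$. By the Paley–Zygmund inequality,
$$\mathbb P\big(X\ge\log(K/64)\big)\ge\mathbb P\big(e^{Y/2}\ge\tfrac12J_{1/2}\big)\ge\frac{J_{1/2}^2}{4K}\ge\frac1{64}.$$
Markov's inequality for $|X-\mathbb EX|$ now gives $\log(K/64)\le\mathbb EX+256$. ∎

## 4. Proof of Theorem 1

By Lemma 5 it suffices to show that $t^{3/2}K(t)$ lies between two positive constants for $t\ge1$. The statement about the median then follows from Markov's inequality.

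Take $\theta=1-\varepsilon$ in (4), multiply by $e^{-\varepsilon^2t}$ and integrate. Since $0\le Z_\theta\le1$, we obtain
$$\int_0^\infty e^{-\varepsilon^2t}J_{1-\varepsilon}(t)\,dt=1\qquad(0<\varepsilon<1).\tag{7}$$
Taking $\theta=1$ in (4) gives $\int_0^\infty K\le1$. Put
$$\Phi(\varepsilon)=\int_0^\infty(1-e^{-\varepsilon^2s})K(s)\,ds .$$
Since $K$ is nonincreasing,
$$\Phi(t^{-1/2})\ge K(t)\int_0^t(1-e^{-s/t})\,ds=\frac{tK(t)}{e}.\tag{8}$$

**Step 1: a bound that loses a logarithm.** By (7), (6) and Hölder's inequality,
$$1\le\int_0^\infty e^{-\varepsilon^2t}K^{1-\varepsilon}\,dt\le\varepsilon^{-2\varepsilon}\Big(\int_0^\infty e^{-\varepsilon^2t}K\,dt\Big)^{1-\varepsilon}.$$
For $\varepsilon\le\frac12$ this gives $\int_0^\infty e^{-\varepsilon^2t}K\,dt\ge\varepsilon^{4\varepsilon}\ge1-4\varepsilon\log(1/\varepsilon)$. Hence $\int_0^\infty K=1$ and $\Phi(\varepsilon)\le4\varepsilon\log(1/\varepsilon)$.

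By (8), $K(t)=O(t^{-3/2}\log t)$. By (6), $Z_{3/4}(t)=O(t^{-9/8}\log t)$. In particular,
$$Z_{3/4}(t)\to0\qquad\text{and}\qquad\int_0^\infty Z_{3/4}(t)\,dt<\infty.\tag{9}$$

**Step 2: $\Phi(\varepsilon)/\varepsilon$ has a finite limit.** By (7) and $\int_0^\infty K=1$,
$$\frac{\Phi(\varepsilon)}{\varepsilon}=\int_0^\infty e^{-\varepsilon^2t}\,\mathbb E\Big[\frac{e^{(1-\varepsilon)Y_t}-e^{Y_t}}{\varepsilon}\Big]dt .$$
For $\varepsilon\le\frac14$, the expression in brackets is at most $4(e^{3Y_t/4}+e^{3Y_t/2})$ in absolute value. By (5), this bound has mean at most $8Z_{3/4}(t)$. So (9) and dominated convergence give
$$\lim_{\varepsilon\downarrow0}\frac{\Phi(\varepsilon)}{\varepsilon}=\kappa:=-\int_0^\infty\mathbb E\big[Y_te^{Y_t}\big]\,dt\in\mathbb R.\tag{10}$$

**Step 3: the limit is positive.** Taking $f(x)=xe^x$ in (3) shows that $\kappa=\lim_{t\to\infty}\mathbb E[X_te^{X_t}]$. The negative part satisfies $\mathbb E[X_t^-e^{X_t}]\le4Z_{3/4}(t)\to0$.

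For the positive part, let $g(x)=x^+-\tanh(x^+)$. This function is $C^2$, convex and nondecreasing, and $0\le g(x)\le x^+$. For $f(x)=e^xg(x)$ we have
$$f''-2f'+f=e^xg''\ge0,\qquad f(Y_t)\le f(X_t)\mathbf 1_{\{X_t'>0\}} .$$
By (3), the function $F(t)=\mathbb Ef(X_t)$ satisfies $F'\ge-\mathbb P(X_t>0)F\ge-Z_{3/4}F$. Hence, for $t\ge1$,
$$\mathbb E\big[X_t^+e^{X_t}\big]\ge F(t)\ge F(1)\exp\Big(-\int_0^\infty Z_{3/4}\Big)>0 .$$
Thus $\kappa>0$.

**Step 4: conclusion.** By (10) and $\Phi\le1$, the ratio $\Phi(\varepsilon)/\varepsilon$ is bounded on $(0,\infty)$. So (8) gives a constant $C$ with
$$K(t)\le Ct^{-3/2}\qquad(t>0).\tag{11}$$

For the lower bound, let $t\ge1$ and $0<\delta<1$. Split the integral defining $\Phi(\delta/\sqrt t)$ at $t$ and at $t/\delta^4$. Use (11) on the outer pieces and monotonicity on the middle one:
$$\Phi\Big(\frac\delta{\sqrt t}\Big)\le\int_0^t\frac{\delta^2s}{t}\,\frac{C\,ds}{s^{3/2}}+\frac{tK(t)}{\delta^4}+\int_{t/\delta^4}^\infty\frac{C\,ds}{s^{3/2}}=\frac{4C\delta^2}{\sqrt t}+\frac{tK(t)}{\delta^4}.$$
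By (10), we can fix $\delta\le\kappa/(16C)$ so small that the left side is at least $\kappa\delta/(2\sqrt t)$ for all $t\ge1$. Then $K(t)\ge\frac14\kappa\delta^5t^{-3/2}$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Parts (a)–(c) are routine and follow the same lines as [1, 18]. Part (d) replaces the two-time second moment computation of [18].

### (a) The liminf is at most $-3/2$

By Theorem 1, $X_t/\log t\to-\frac32$ in probability, and hence almost surely along a sequence of times.

### (b) The liminf is at least $-3/2$

For an integer $r\ge 1$, let $G_r$ be the event that at time $r$ there are at least $r^3$ particles, all above $-5r$. The population size is geometric with parameter $e^{-r}$. Together with (1) for $\theta=-1$, this gives $\mathbb P(G_r^c)\le(r^3+1)e^{-r}$. So almost surely $G_r$ holds for all large $r$.

By Theorem 1, there is an $a$ with $\mathbb P(X_t<-\frac32\log t-a)\le\frac12$ for all $t\ge1$. For large $n$, the branching property at time $r=\lceil\sqrt{\log n}\,\rceil$ gives
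$$\mathbb P\big(G_r\cap\{X_n<-\tfrac32\log n-a-5r\}\big)\le2^{-r^3}.$$
This is summable in $n$, so $\liminf_n X_n/\log n\ge-\frac32$ almost surely.

To pass to real times, follow one line of descent from the highest particle at time $n$. The probability that it drops by more than $(\log n)^{2/3}$ during $[n,n+1]$ is summable, by the Gaussian tail bound. The Borel–Cantelli lemma finishes the proof.

### (c) The limsup is at most $-1/2$

Let $p=\min_{0\le r\le1}\mathbb P(S_r\ge0)>0$. Apply the strong Markov property at the first time in $[n-1,n]$ at which $X\ge x$, and follow one line of descent from the highest particle. With (6) and (11), this gives, for $0<\theta<1$,
$$p\;\mathbb P\Big(\max_{n-1\le t\le n}X_t\ge x\Big)\le\mathbb P(X_n\ge x)\le e^{-\theta x}Z_\theta(n)\le\frac{(Cn^{-3/2}e^{-x})^\theta}{(1-\theta)^2}.$$
Given $\delta>0$, take $x=(\delta-\frac12)\log n$ and choose $\theta<1$ with $\theta(1+\delta)>1$. The right side is then summable in $n$, and the Borel–Cantelli lemma applies.

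### (d) The limsup is at least $-1/2$

Let $X^*=\sup_{t\ge0}X_t$. Write $U\preceq V$ if $\mathbb P(U\ge x)\le\mathbb P(V\ge x)$ for all $x$.

**Lemma 6.** There is a constant $b$ such that $X_t+\log t-b\preceq X^*$ for all $t>0$.

*Proof.* Let $q(x)=\mathbb P(X^*\ge x)$. Since $q=1$ on $(-\infty,0]$, it suffices to prove
$$\mathbb P(X_t+\log t-b\ge x)\le e^{-x-1}\le q(x)\qquad(x>0).\tag{12}$$

By (4), $\int_0^\infty K=1$ and (11), we have $Z_1(t)=\int_t^\infty K\le2Ct^{-1/2}$. The mean density of particles at time $t/2$ is at most $(2\pi t)^{-1/2}e^{-y}$. A union bound over these particles gives, for all real $z$,
$$\mathbb P(X_t\ge z)\le\int_{\mathbb R}\frac{e^{-y}}{\sqrt{2\pi t}}\,\mathbb P(X_{t/2}\ge z-y)\,dy=\frac{e^{-z}Z_1(t/2)}{\sqrt{2\pi t}}\le\frac{2Ce^{-z}}{t}.$$
This is the first inequality in (12), with $b=1+\log(2C)$.

The order of the tail of $X^*$ is known (see for example [4]), but the bound we need has a short proof. Doob's inequality for the mean-one martingale $\sum_ue^{x_u(t)}$ gives $q(x)\le e^{-x}$. Let $T$ be the hitting time of $x>0$ by $S$. Conditioning on the first branching gives
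$$q(x)=\mathbb Ee^{-T}+\mathbb E\int_0^Te^{-s}(2q-q^2)(x-S_s)\,ds .$$
This is the integral form of the stationary version of (2), namely $q''+2q'+q-q^2=0$ on $(0,\infty)$, with $q(0+)=1$.

Hence $\psi=e^xq$ satisfies $0<\psi\le1$ and $\psi''=q\psi$. Being bounded and convex, $\psi$ is nonincreasing and $\psi'(\infty)=0$. Therefore
$$-\psi'(x)=\int_x^\infty q\psi\le e^{-x}\psi(x).$$
Integrating $(\log\psi)'\ge-e^{-x}$ from $\psi(0+)=1$ gives $\psi\ge e^{-1}$. This is the second inequality in (12). ∎

By the branching property at time $t$,
$$X_{2t}=\max_u\big(x_u(t)+X_t^{(u)}\big),\qquad\sup_{s\ge t}X_s=\max_u\big(x_u(t)+X^{*(u)}\big),$$
where, given the particles at time $t$, the pairs $(X^{(u)}_t,X^{*(u)})$ are independent copies of $(X_t,X^*)$. Applying Lemma 6 to each $u$ gives
$$X_{2t}+\log t-b\ \preceq\ \sup_{s\ge t}X_s .$$
By Theorem 1, the left side divided by $\log t$ tends to $-\frac12$ in probability. Hence, for every $\delta>0$, the events
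$$E_t=\big\{X_s>-(\tfrac12+\delta)\log s\ \text{ for some }s\ge t\big\}\supseteq\Big\{\sup_{s\ge t}X_s>-(\tfrac12+\delta)\log t\Big\}$$
have probability tending to $1$. They decrease in $t$, so their intersection has probability $1$. This proves (d), and with it Theorem 2. ∎

## 6. Supplement: from $O(1)$ to $o(1)$

This section is not needed for Theorems 1 and 2. It quotes two classical results.

* Karamata's Tauberian theorem [10, Section XIII.5]: if $A\ge0$ is monotone and $\int_0^\infty e^{-\lambda t}A(t)\,dt\sim\kappa\lambda^{-1/2}$ as $\lambda\downarrow0$, with $\kappa>0$, then $A(t)\sim\kappa/\sqrt{\pi t}$ as $t\to\infty$.
* The theorem of Kolmogorov, Petrovskii and Piskunov [14]: $M_t-m(t)$ converges in law.

**Corollary 7** (Bramson [6]). The difference $m(t)-\sqrt2\,t+\frac3{2\sqrt2}\log t$ converges to a finite limit.

*Proof.* Integration by parts gives $\Phi(\varepsilon)=\varepsilon^2\int_0^\infty e^{-\varepsilon^2t}Z_1(t)\,dt$. By (10) and Karamata's theorem, $Z_1(t)\sim\kappa/\sqrt{\pi t}$.

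Since $K=-Z_1'$ is monotone, $K(t)$ lies between its averages over $[t,(1+\eta)t]$ and $[(1-\eta)t,t]$. Letting $t\to\infty$ and then $\eta\downarrow0$ gives
$$K(t)\sim\frac{\kappa}{2\sqrt\pi}\,t^{-3/2}.$$

Let $\mu(t)=\sqrt2\,m(t)-2t$, the median of $X_t$. By Lemma 5, $\mu(t)=\log K(t)+O(1)$. By (5) and (6), $J_{3/2}\le256K^{3/2}$. So the variables $e^{Y_t-\mu(t)}$ are bounded in $L^{3/2}$. By [14] they converge in law to a positive random variable. Their means $K(t)e^{-\mu(t)}$ therefore converge to a limit in $(0,\infty)$. Hence $\mu(t)+\frac32\log t$ converges. ∎

## References

1. E. Aïdékon and Z. Shi, Weak convergence for the minimal position in a branching random walk: a simple proof. *Period. Math. Hungar.* 61 (2010). arXiv:1006.1266.
2. J. Berestycki, É. Brunet and B. Derrida, Exact solution and precise asymptotics of a Fisher–KPP type front. *J. Phys. A* 51 (2018). arXiv:1705.08416.
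3. J. Berestycki, É. Brunet and B. Derrida, A new approach to computing the asymptotics of the position of Fisher–KPP fronts. *EPL* 122 (2018), 10001. arXiv:1802.03262.
4. J. Berestycki, É. Brunet, S. C. Harris and P. Miłoś, Branching Brownian motion with absorption and the all-time minimum of branching Brownian motion with drift. *J. Funct. Anal.* 273 (2017).
5. M. Bramson, Maximal displacement of branching Brownian motion. *Comm. Pure Appl. Math.* 31 (1978).
6. M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* 44 (1983), no. 285.
7. É. Brunet, Ahead of the Fisher–KPP front. *Nonlinearity* 36 (2023), 5541–5567.
8. É. Brunet and B. Derrida, An exactly solvable travelling wave equation in the Fisher–KPP class. *J. Stat. Phys.* 161 (2015).
9. F. M. Dekking and B. Host, Limit distributions for minimal displacement of branching random walks. *Probab. Theory Related Fields* 90 (1991).
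10. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
11. F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, A short proof of the logarithmic Bramson correction in Fisher–KPP equations. *Netw. Heterog. Media* 8 (2013).
12. Y. Hu and Z. Shi, Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. *Ann. Probab.* 37 (2009).
13. S. Karlin and J. McGregor, Coincidence probabilities. *Pacific J. Math.* 9 (1959).
14. A. Kolmogorov, I. Petrovskii and N. Piskunov, Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique. *Bull. Univ. État Moscou, Sér. Int. A* 1 (1937).
15. B. Mallein, Asymptotic of the maximal displacement in a branching random walk (2016). arXiv:1605.08292.
16. H. P. McKean, Application of Brownian motion to the equation of Kolmogorov–Petrovskii–Piskunov. *Comm. Pure Appl. Math.* 28 (1975).
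17. J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Convergence to a single wave in the Fisher–KPP equation. *Chinese Ann. Math. Ser. B* 38 (2017). arXiv:1604.02994.
18. M. I. Roberts, A simple path to asymptotics for the frontier of a branching Brownian motion. *Ann. Probab.* 41 (2013), 3518–3541. arXiv:1106.4771.
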